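# Multiple descent for arbitrary covariances: the exact ridgeless risk up to the peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the risk of ridge regression and of the exact minimum-norm estimator when each observation has its own covariance. The covariances may be singular and non-commuting, and the data need not be Gaussian. The error is of order $g^{-1/2}$ up to logarithms, where $g$ measures the distance, in samples, to the nearest peak. This rate is optimal. For finitely many well-conditioned sources, we prove that the peaks of the risk curve are exactly the corners of the rank curve, and we bound their heights sharply.

## 1. Known results and what is new

Huang, Ye, Laha and Austern [1] showed that singular covariances cause multiple descent, and located the peaks by bipartite matchings. They require commuting covariances and a penalty $\lambda\ge n^{1-\alpha}$ with $\alpha$ small, in our normalization. They leave open the case $\lambda=0$, nearly zero eigenvalues, and divergence for designs that only approach a critical configuration. They also conjecture that uniformly positive definite, non-commuting covariances give a single peak.

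Wu, Chen, Misiakiewicz and Mondelli [2] give non-asymptotic formulas for mixtures with $\lambda>0$ and commuting covariances. They conjecture that commutation is unnecessary. Proportional asymptotics are known for two pooled sources [3] and for linear random features on positive definite Gaussian mixtures [4]. For general covariances, the resolvent at a fixed spectral parameter is treated in [5], and the smallest eigenvalue in the positive definite Gaussian case in [6].

For a single covariance, the strongest risk formulas I know are those of Cheng–Montanari [7] and Misiakiewicz–Saeed [8], following [9]. Their errors depend polynomially on parameters describing the regularization or the spectral tail. The recent local law [10] concerns one covariance and spectral domains away from zero.

This paper proves the following.

- **A risk formula for every $\lambda\ge0$** (Theorem 1). For mixtures of sources of comparable size it is uniform over all covariances and all dimensions. It therefore covers nearly zero eigenvalues, and proves the conjecture of [2] for such mixtures. Theorem 4 applies it to $n$ different singular covariances.
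- **Validity up to a polylogarithmic number of samples from a simple peak.** To my knowledge this range is new even for i.i.d. data with general covariance.
- **The location and height of all peaks** for well-conditioned sources (Theorem 2 and Corollary 3). This includes the conjecture of [1].

Revealing one row at a time comes from [7]. Keeping the deterministic resolvent fixed along a flow is the idea of the method of characteristics [10, 11]. The set function $d$ below comes from Rado's theorem [12], and the nesting of its minimizers is the classical principal partition [13].

## 2. Results

Let $X$ be $n\times p$ with $n\ge3$ and independent rows $x_i=\Sigma_i^{1/2}z_i$, where $\Sigma_i\succeq0$ and $\mathbb Ez_iz_i^\top=I$. Assume that for some $\kappa\ge1$,

$$\|z_i^\top Bz_i-\operatorname{tr}B\|_{L^q}\le(\kappa q)^\kappa\|B\|_F\qquad\text{for all }B\text{ and }q\ge2.\tag{1}$$

Any Hanson–Wright inequality implies (1). The dependent Gaussian designs of [1] reduce to this model by rotating the rows.

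Let $y=X\beta+\epsilon$. The noise is independent of $X$, centered and uncorrelated, with variance $\sigma^2$. For $\lambda\ge0$ and a test covariance $\Sigma_0\succeq0$, put

$$\hat\beta=(X^\top X+\lambda I)^+X^\top y,\qquad \mathcal R=\mathbb E_\epsilon\,(\hat\beta-\beta)^\top\Sigma_0(\hat\beta-\beta).$$

"With high probability" (w.h.p.) means with probability at least $1-n^{-\nu}$, for any fixed $\nu$. Constants may depend on $\kappa$ and $\nu$.

### The formula

For a set $J$ of rows let $\Sigma_J=\sum_{j\in J}\Sigma_j$ and

$$d(J)=\operatorname{rank}\Sigma_J-|J|.$$

This function is submodular. We say there is a **tie** if it has more than one minimizer.

If $\lambda=0$, assume there is no tie and let $O$ be the minimizer. These are the overdetermined rows. If $\lambda>0$, let $O=\emptyset$. Put $U=O^c$ and $V=\operatorname{range}\Sigma_O$, and let $\Pi$ project onto $V^\perp$. Define positive weights by

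$$\begin{aligned}1/w_i&=1+\operatorname{tr}\Sigma_iN\quad(i\in O),& N&=\Big(\sum_{j\in O}w_j\Sigma_j\Big)^+,\\ 1/v_i&=\lambda+\operatorname{tr}\Sigma_iM\quad(i\in U),& M&=(\Pi H\Pi)^+,\quad H=I+A,\quad A=\sum_{j\in U}v_j\Sigma_j.\end{aligned}\tag{2}$$

Put $\Lambda=M\beta\beta^\top M+\sigma^2(I-MH)N(I-HM)$, and let $\Gamma$ solve

$$\Gamma=\Lambda+\sum_{i\in U}v_i^2\,(\sigma^2+\operatorname{tr}\Sigma_i\Gamma)\,M\Sigma_iM.\tag{3}$$

Section 3 shows that both systems have unique solutions.

Let $S$ be the block-diagonal $n\times n$ matrix with entries $w_iw_j\operatorname{tr}\Sigma_iN\Sigma_jN$ on $O\times O$ and $v_iv_j\operatorname{tr}\Sigma_iM\Sigma_jM$ on $U\times U$. The **gap** is

$$g=n(1-\|S\|).$$

Let $K\ge1$ bound the influence of any single row:

$$w_i\Sigma_i\preceq\frac Kn\sum_{j\in O}w_j\Sigma_j\quad(i\in O),\qquad v_i\Sigma_i\preceq\frac KnH\quad(i\in U).\tag{4}$$

Call the design a **$K$-mixture** if each $\Sigma_i$ is shared by at least $n/K$ rows. Then (4) holds automatically. Finally, for $0<\tau\le1$ put

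$$\theta_\tau=\big\|\Sigma_0^{1/2}(\tau I+\tfrac gnA)^{-1}\Sigma_0^{1/2}\big\|,\qquad E_\tau=\operatorname{tr}(\tau I+A)\Lambda+\sigma^2\sum_{i\in U}v_i.$$

**Theorem 1.** There is $C=C(\kappa,\nu)$ such that if $\varepsilon:=(K\log n)^Cg^{-1/2}\le1$, then w.h.p.

$$|\mathcal R-\operatorname{tr}\Sigma_0\Gamma|\le\varepsilon\,\theta_1E_1.$$

Moreover:

1. For a $K$-mixture, $\theta_1E_1$ can be replaced by $\theta_\tau E_\tau$ for any given $\tau$.
2. If $\lambda=0$, then $\theta_1E_1\le\|\Sigma_0\|\operatorname{tr}\Gamma$. So the error is relative whenever $\Sigma_0$ is well conditioned.
3. If $U=\emptyset$, the error is at most $\varepsilon\operatorname{tr}\Sigma_0\Gamma$ for every $\Sigma_0$.

For $\lambda>0$ the proof allows unequal noise variances, with $\sigma_i^2$ placed inside the sums. In that case $g\ge n\lambda/(\lambda+\max_i\operatorname{tr}\Sigma_i)$, and $\operatorname{tr}\Sigma_0\Gamma$ is the formula conjectured in [2].

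**One covariance.** Let $\Sigma_i=\Sigma_0=\Sigma$, with $\operatorname{rank}\Sigma\ne n$ if $\lambda=0$. Let $\rho$ solve $n-\lambda/\rho=\operatorname{tr}\Sigma(\Sigma+\rho)^{-1}$, taking $\rho=0$ if $\lambda=0$ and $\operatorname{rank}\Sigma<n$. Inverses are taken on the range of $\Sigma$. Then $g=n-\operatorname{tr}\Sigma^2(\Sigma+\rho)^{-2}$. Item 1 with small $\tau$, or item 3, gives

$$\sigma^2+\mathcal R=\Big(1+O\Big(\frac{\log^Cn}{\sqrt g}\Big)\Big)\,\frac ng\,\big(\sigma^2+\rho^2\beta^\top\Sigma(\Sigma+\rho)^{-2}\beta\big).$$

The only condition on $\Sigma,\beta,\lambda,p$ is $g\ge\log^{2C}n$.

**Optimality.** For standard Gaussian rows with $n>p$, $\lambda=0$ and $\Sigma_0=e_1e_1^\top$, we have $g=n-p$ and $\mathcal R\sim\sigma^2/\chi^2_{g+1}$. So both the range and the rate in Theorem 1 are optimal up to logarithms.

### The peaks

**Assumption B.** We have $p\le bn$, and the rows form $k$ sources, each of size at least $n/b$. There are orthogonal projections $P_1,\dots,P_k$ with $b^{-1}P_l\preceq\Sigma_i\preceq bP_l$ for each row $i$ of source $l$. The nonzero eigenvalues of every sum of distinct $P_l$ are at least $1/b$.

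No commutation is assumed, and all $n$ covariances may differ. Every minimizer of $d$ is a union of sources. Fix one minimizer $O$. With $J$ ranging over unions of sources, put

$$\gamma(J)=d(J)-d(O),\qquad\gamma=\min_{J\ne O}\gamma(J),\qquad\mathcal P=\prod_{J\ne O}\frac n{\gamma(J)}.$$

For the test covariance $\Sigma_0=n^{-1}\sum_i\Sigma_i$ of [1], the bias is at most $b|\beta|^2$. The ridgeless variance is comparable to $\sigma^2\|X^+\|_F^2$.

**Theorem 2.** Assume B and $\lambda=0$. Constants may depend on $b$.

(a) For $0<t<1$, with probability at least $1-t-n^{-\nu}$,
$$1+\|X^+\|_F^2\ge\frac{c\,t\,n}{\gamma+\log^Cn}.$$

(b) If $\gamma>0$, then one can take $K\le C$, and $g\ge cn/\mathcal P$. If also $\mathcal P\le n/\log^Cn$, then Theorem 1 applies and $\|X^+\|_F^2\le C\mathcal P$ w.h.p.

At a *simple* peak all but one of the $\gamma(J)$ are of order $n$, so $\mathcal P\asymp n/\gamma$. The height is then of order $n/\gamma$, and the formula holds down to $\gamma=\log^Cn$. When peaks merge their heights can multiply. Section 6 gives an example attaining $\mathcal P\asymp(n/\gamma)^k$.

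**Corollary 3.** Assume B with $b,k$ fixed. Let $n/p\to\alpha\in(0,\infty)$, and let $|J|/n\to\pi(J)$ and $\operatorname{rank}\Sigma_J/p\to r(J)$ for each union of sources. Define

$$\varphi(x)=\min_J\,[\,r(J)+x(1-\pi(J))\,].$$

Then $\operatorname{rank}X/p\to\varphi(\alpha)$ in probability, and $\varphi$ has at most $k$ corners on $(0,\infty)$. Take $\Sigma_0=n^{-1}\sum_i\Sigma_i$, bounded $|\beta|$, fixed $\sigma>0$, and any $\lambda=o(n)$, including $\lambda=0$.

- If $\alpha$ is a corner of $\varphi$, then $\mathcal R\to\infty$ in probability.
- Otherwise $\mathcal R=O(1)$ w.h.p.

For $k=1$ and $P_1=I$ we get $\varphi(x)=\min(x,1)$. This is the conjecture of [1].

The last result allows $n$ different ranges, and in particular general variance profiles. Its hypotheses are quantitative forms of the two strong Hall properties in [1].

**Theorem 4.** Let $\lambda=0$, $b\ge1$ and $\|\Sigma_i\|\le b$. Suppose a set $O$, with $U,V,\Pi$ defined as above, satisfies:

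- for $J\subseteq O$, the matrix $n^{-1}\Sigma_J$ has at least $\min\{\dim V,\ \dim V-|O\setminus J|+n/b\}$ eigenvalues $\ge1/b$;
- for $\emptyset\ne J\subseteq U$, the matrix $|J|^{-1}\Pi\Sigma_J\Pi$ has at least $|J|+n/b$ eigenvalues $\ge1/b$.

Then $O$ is the unique minimizer of $d$, and Theorem 1 holds with $K\le C(b)$ and $g\ge n/C(b)$.

## 3. The deterministic equations

Write the weights as $e^{t_j}$. Then (2) gives the critical points of

$$\Phi_O=\log\det\nolimits_V\Big(\sum_Oe^{t_j}\Sigma_j\Big)+\sum_O(e^{t_j}-t_j),\qquad \Phi_U=\log\det\Big(I+\sum_Ue^{t_j}\Pi\Sigma_j\Pi\Big)+\sum_U(\lambda e^{t_j}-t_j).$$

The Hessians have nonpositive off-diagonal entries. Their row sums are

$$\zeta_i=w_i\quad(i\in O),\qquad\zeta_i=\lambda v_i+v_i\operatorname{tr}\Sigma_iM^2\quad(i\in U).\tag{5}$$

These are positive: for $\lambda=0$ and $i\in U$, the inequality $d(O\cup\{i\})>d(O)$ gives $\Pi\Sigma_i\Pi\ne0$. So both functions are strictly convex. At a critical point the Hessian is $I-S$. Since $S$ is a Gram matrix, $\|S\|<1$.

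For $\lambda>0$, $\Phi_U$ is clearly coercive. For $\lambda=0$, let $J_x=\{j:t_j>x\}$ within the block. Then $\sum_je^{t_j}\Sigma_j=\int e^x\Sigma_{J_x}dx$. Bound each $\Sigma_{J_x}$ below by a multiple of the projection onto its range. These ranges are nested, so up to constants independent of $t$,

$$\Phi_O\ge\int_0^\infty d(J_x)\,dx+\int_{-\infty}^0[d(J_x)-d(O)]\,dx+\sum_je^{t_j},$$
$$\Phi_U\ge\int_0^\infty[d(O\cup J_x)-d(O)]\,dx+\sum_j\max(-t_j,0).$$

Both bounds are coercive, because $d\ge-n$ and $d(J)\ge d(O)+1$ for $J\ne O$. Hence (2) has a unique solution.

In the variables $v_i(\sigma^2+\operatorname{tr}\Sigma_i\Gamma)$, equation (3) is a linear system whose matrix is the $U$ block of $I-S$. So $\Gamma$ is unique, and is an order-preserving affine function of $\Lambda$.

If $\lambda=0$, multiply (3) by $H$ and take traces, using $MHM=M$. This gives $\operatorname{tr}\Gamma=E_1$, which proves item 2 of Theorem 1.

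## 4. The main estimate

We allow quadratic forms that equal $+\infty$ outside a subspace. The inverse of such a form is its inverse on that subspace, extended by zero. A squared term divided by $a_i=0$ is read as a constraint.

Fix a subspace $F$, matrices $0\preceq R_0\preceq R$, and numbers $a_1,\dots,a_n\in[0,1]$. Let $\xi_i$ be a fixed linear image of $z_i$, and put $A_i=\mathbb E\xi_i\xi_i^\top$. Write $A_J=\sum_{i\in J}A_i$ and $A=\sum_iA_i$. Assume $D=R_0+A\succ0$. Let $M$ be the inverse of $R+A$ on $F$, and $S_{ij}=\operatorname{tr}A_iMA_jM$. Assume:

- **(H1)** $a_i+\operatorname{tr}A_iM=1$, $\ \|S\|\le1-g/n$, and $A_i\preceq(K/n)D$.
- **(H2)** Either $\operatorname{tr}D^{-1}A\le2n$, or each nonzero $A_i$ occurs at least $n/K$ times.

Let $\hat\Delta$ minimize

$$\Delta^\top R\Delta+2\beta^\top\Delta+\sum_i(\xi_i^\top\Delta-e_i)^2/a_i\qquad\text{over }\Delta\in u_0+F.\tag{6}$$

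The noise $(u_0,e)$ is independent of the $\xi_i$. The $e_i$ are centered with variances $s_i$, and are uncorrelated with each other and with $u_0$.

Let $\Delta_*$ be the minimizer when the sum in (6) is replaced by $\Delta^\top A\Delta$. Define

$$\Lambda=\mathbb E\Delta_*\Delta_*^\top,\qquad\Gamma=\Lambda+\sum_i(s_i+\operatorname{tr}A_i\Gamma)MA_iM,\qquad E=\operatorname{tr}D\Lambda+\sum_is_i.$$

Put $\ell=K\log n$. In this section $x\lesssim y$ means $|x|\le\ell^Cy$.

**Proposition 5.** Suppose $g\ge\ell^{C_0}$. Fix $T\succeq0$ and let $\theta=\|T^{1/2}(R_0+\frac gnA)^{-1}T^{1/2}\|$. Then w.h.p.:

(a) The $\xi_i$ with $a_i=0$ are linearly independent as functionals on $F$. The form $W=R+\sum_i\xi_i\xi_i^\top/a_i$ is positive definite on $F$, and
$$\operatorname{tr}T(W^{-1}-M)\lesssim g^{-1/2}\operatorname{tr}TM.$$

(b) We have $\operatorname{tr}T\Gamma\lesssim\theta E$ and
$$\mathbb E_{\rm noise}\hat\Delta^\top T\hat\Delta-\operatorname{tr}T\Gamma\lesssim g^{-1/2}\theta E.$$

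The proof reveals the rows one at a time. Unrevealed rows regularize the problem until only about $g$ of them remain. Step 6 shows that revealing these last rows costs only a logarithmic factor.

### Step 1. The process

Reveal the rows in uniformly random order. Time $m$ runs from $n$ down to $0$, and $J_m$ is the set of $m$ unrevealed rows. At time $m$, replace the $i$th term of (6) by $\Delta^\top A_i\Delta$ for each $i\in J_m$. Let $\Delta_m$ be the minimizer, and put

$$W_m=R+A_{J_m}+\sum_{i\notin J_m}\xi_i\xi_i^\top/a_i\ \text{ on }F,\qquad Q_m=W_m^{-1},\qquad\Lambda_m=\mathbb E_{\rm noise}\Delta_m\Delta_m^\top.$$

We drop $m$ when it is clear, write $j$ for the next row, and use a prime for time $m-1$. Set

$$Q^\circ=(I-QA_j)^{-1}Q,\qquad G=Q^\circ A_j,\qquad u=Q^\circ\xi_j,\qquad\chi=a_j+\xi_j^\top u,$$

and $\Psi=(I-u\xi_j^\top/\chi)(I+G)$. Removing $A_j$ and then adding the row gives

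$$Q'=Q^\circ-uu^\top/\chi=\Psi Q,\qquad\Delta'=\Psi\Delta+ue_j/\chi.$$

This is valid when $\|Q^{1/2}A_jQ^{1/2}\|<1$ and $\chi>0$. If $a_j=0$, then $\chi>0$ also shows that the new constraint is independent of the earlier ones.

Consequently $B=\Lambda_m$ and $B=QA_kQ$ both evolve by

$$B'=\Psi B\Psi^\top+s\,uu^\top/\chi^2,\tag{7}$$

with $s=s_j$ and $s=0$ respectively. We track

$$\delta_i=a_i+\operatorname{tr}A_iQ-1,\qquad L_{Tk}=\operatorname{tr}TQA_kQ,\qquad L_{ik}=\operatorname{tr}A_iQA_kQ.$$

Put

$$m_0=\lfloor g/\ell^{C_1}\rfloor,\qquad\mu=\mu_m=\max(m,m_0),\qquad D_m=R_0+\frac\mu nA,\qquad\|T\|_m=\|D_m^{-1/2}TD_m^{-1/2}\|.$$

Then $\|A_i\|_m\le K/\mu$, and $\|T\|_m$ is nondecreasing as $m$ decreases.

The constants $C_1$ and $C_2$ are fixed in Step 6 and depend only on $\kappa,\nu$. The constant $C_0$ is chosen last, so that $m_0$ exceeds every power of $\ell$ that occurs.

We use the intrinsic-dimension matrix Bernstein inequality [14, Theorem 7.7.1] in the following form. Let $0\preceq Y_i\preceq hI$ be independent, and suppose $\sum_i\mathbb EY_i$ has norm at most $1$ and trace at most $2n$. Then w.h.p.

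$$\Big\|\sum_i(Y_i-\mathbb EY_i)\Big\|\le C\big(\sqrt{h\log n}+h\log n\big).\tag{8}$$

A first consequence is that w.h.p.

$$R_0+A_{J_m}\succeq D_m/4\qquad(m\ge m_0).\tag{9}$$

To see this, generate the order from independent uniform labels in $[0,1]$. W.h.p. $J_m$ contains all rows with label at most $m/2n$. In the first case of (H2), apply (8) to those rows, in coordinates where $R_0+\frac m{2n}A=I$, with $h=2K/m$. In the second case, apply the scalar Chernoff bound to each group of equal $A_i$.

### Step 2. The comparison process

Let $\Gamma_m$ solve

$$\Gamma_m=\Lambda+\sum_{i\notin J_m}(s_i+\operatorname{tr}A_i\Gamma_m)MA_iM.\tag{10}$$

Let $\Gamma_m^k$ solve the same equation with $MA_kM$ in place of $\Lambda$ and all $s_i=0$. Put $\Theta_{Tk}=\operatorname{tr}T\Gamma^k_m$ and $\Theta_{ik}=\operatorname{tr}A_i\Gamma^k_m$. By linearity,

$$\Gamma_{m-1}=\Gamma_m+\frac{s_j+\operatorname{tr}A_j\Gamma_m}{1-\Theta_{jj}}\,\Gamma^j_m,\qquad\Theta'_{Tk}=\Theta_{Tk}+\frac{\Theta_{Tj}\Theta_{jk}}{1-\Theta_{jj}}.\tag{11}$$

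The entry $\Theta_{ik}$ sums the $S$-weights of paths from $i$ to $k$ whose interior vertices are revealed. So $\Theta$ is symmetric, and it increases entrywise to $S(I-S)^{-1}$. That matrix lies between $0$ and $(n/g)S$ in the semidefinite order, and $S_{ii}\le K/n$. Hence

$$0\le\Theta_{ik}\le K/g.\tag{12}$$

Multiply (10) by $D$ and take traces. Since $MDM\preceq M$ and $\operatorname{tr}A_iM\le1$, we get

$$\operatorname{tr}(R_0+A_{J_m})\Gamma_m\le E,\qquad\text{and likewise}\quad\operatorname{tr}(R_0+A_{J_m})\Gamma^k_m\le1.\tag{13}$$

Under (9) it follows that

$$\operatorname{tr}D_m\Gamma_m\le4E,\qquad\operatorname{tr}D_m\Gamma^k_m\le4.\tag{14}$$

These bounds also hold for $m<m_0$. Indeed $\Gamma_m\preceq\Gamma_0$ and $\operatorname{tr}R_0\Gamma_0\le E$. By (12), the column sums of $(I-S)^{-1}$ are at most $1+nK/g$, so $\operatorname{tr}A\Gamma_0\le(1+nK/g)E$. The same argument applies to $\Gamma^k$. Since $\|T\|_0\lesssim\theta$, this proves the first claim in (b).

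Call time $m$ **good** if the process is defined, (9) holds at $m$ when $m\ge m_0$, and

$$W_m\succeq\ell^{-C_2}D_m,\qquad\max_i|\delta_i|\le\mu^{-1/2},\qquad\max_{i,k}|L_{ik}-\Theta_{ik}|\le\mu^{-3/2}.\tag{15}$$

Time $n$ is good. Stop at the first time that is not good. At good times $L_{Tk},\Theta_{Tk}\lesssim\|T\|_m$. Also

$$\frac1m\sum_{j\in J_m}\frac{L_{ij}}{1-|\delta_j|}\le c_m,\qquad\frac1m\sum_{j\in J_m}\Theta_{ij}\le c_m,\qquad c_m:=\frac{1+1/\log n}\mu.\tag{16}$$

For $m\ge m_0$, this follows from (13) and from $QA_{J_m}Q\preceq Q$, which gives $\sum_{j\in J_m}L_{ij}\le1+\delta_i$. For $m<m_0$, every $L_{ij}$ and $\Theta_{ij}$ is at most $2K/g$ by (12) and (15).

### Step 3. One step

In this section, $O(x)$ denotes a term that is $\lesssim x$ w.h.p. The symbol $\mathcal M(x)$ denotes a martingale difference whose conditional $L^q$ norm is $\lesssim x$ for $q=\lceil\log n\rceil$. Put

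$$\mathcal N(x)=\mathcal M(x\mu^{-1/2})+O(x\mu^{-1}).$$

By (1), for any matrix $Y$ determined by the past and $j$,
$$\xi_j^\top Y\xi_j=\operatorname{tr}A_jY+\mathcal M(\|A_j^{1/2}YA_j^{1/2}\|_F).$$

**Lemma 6.** At a good time the next step is defined w.h.p., and

$$\operatorname{tr}T(Q'-Q)=\frac{L_{Tj}\delta_j}{1+\delta_j}+\mathcal N\big(\mu^{-1/2}\|Q^{1/2}TQ^{1/2}\|_F\big).\tag{17}$$

Suppose also that $\delta_j\lesssim1/\mu$ and that $B\succeq0$ evolves by (7). Put $[B]=\|D_m^{1/2}BD_m^{1/2}\|_F+\mu^{-1/2}\operatorname{tr}D_mB$. Then

$$\operatorname{tr}T(B'-B)=L_{Tj}(s+\operatorname{tr}A_jB)+\mathcal N\big(\mu^{-1/2}\|T\|_m[B]\big)+O\big(\mu^{-1/2}\|T\|_ms\big).\tag{18}$$

*Proof.* The matrix $\tilde A=Q^{1/2}A_jQ^{1/2}$ has norm $\lesssim1/\mu$ and trace at most $2$. Hence $\|\tilde A\|_F\lesssim\mu^{-1/2}$. Since $Q^\circ=Q^{1/2}(I-\tilde A)^{-1}Q^{1/2}$, we have $\chi=1+\delta_j+\eta+O(1/\mu)$ with $\eta=\mathcal M(\mu^{-1/2})$. Thus $\chi>0$ w.h.p., and

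$$\frac1\chi=\frac1{1+\delta_j}-\frac\eta{(1+\delta_j)^2}+O(1/\mu).\tag{19}$$

For (17), scale so that $\|Q^{1/2}TQ^{1/2}\|_F=1$. Then $L_{Tj}\lesssim\mu^{-1/2}$, and

$$\operatorname{tr}T(Q^\circ-Q)=L_{Tj}+O(\mu^{-3/2}),\qquad u^\top Tu=L_{Tj}+\mathcal M(\mu^{-1})+O(\mu^{-3/2}).$$

Multiply the second identity by (19) and subtract it from the first.

For (18), use coordinates where $D_m=I$, and scale so that $\|T\|=1$. Then

$$\|Q\|\lesssim1,\qquad\|A_j\|+\|G\|\lesssim\mu^{-1},\qquad\|G\|_F\lesssim\mu^{-1/2},\qquad\operatorname{tr}QA_jQ\lesssim1.$$

With $B^\circ=(I+G)B(I+G)^\top$, we have exactly

$$\operatorname{tr}TB'=\operatorname{tr}TB^\circ-\frac{2\,\xi_j^\top B^\circ Tu}\chi+\frac{(u^\top Tu)(\xi_j^\top B^\circ\xi_j+s)}{\chi^2}.$$

In both the Frobenius and the trace norm, $B^\circ-B$ is $\lesssim1/\mu$ times the norm of $B$. Therefore

$$\begin{aligned}\operatorname{tr}TB^\circ&=\operatorname{tr}TB+2\operatorname{tr}TGB+O(\mu^{-3/2}[B]),\\ \xi_j^\top B^\circ Tu&=\operatorname{tr}TGB+\mathcal N(\mu^{-1/2}[B]),\\ \xi_j^\top B^\circ\xi_j&=\operatorname{tr}A_jB+\mathcal N(\mu^{-1/2}[B]),\\ u^\top Tu&=L_{Tj}+\mathcal N(1).\end{aligned}$$

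Here $\operatorname{tr}TGB$ and $\operatorname{tr}A_jB$ are $\lesssim\mu^{-1/2}[B]$. Also $L_{Tj}\lesssim1$ and $1/\chi=1+\mathcal N(1)$. Substitute these expansions, placing products of two fluctuations in the $O$ term. The terms $2\operatorname{tr}TGB$ cancel, and (18) follows. ∎

### Step 4. Summing the errors

Let $f_m$ be deterministic and nondecreasing as $m$ decreases. We have $\sum_m1/\mu_m\lesssim1$. Burkholder's inequality $\|\sum X_t\|_q\le q(\sum\|X_t\|_q^2)^{1/2}$ for martingale differences therefore gives

$$\sum_{t>m}\mathcal N(f_t)=O(f_m).\tag{20}$$

Terms of the form $O(f_ts_j/E)$ also sum to $O(f_m)$, because $\sum_js_j\le E$. We may assume $E>0$, since otherwise (b) is trivial and these terms are absent.

**Lemma 7.** Let $r\in\{1,2\}$, and let $\mu_m^rf_m$ be nondecreasing as $m$ decreases. Consider at most $n^2$ adapted processes $Z$ starting at $0$, and let $\bar Z_m$ be their maximum modulus. Suppose that before some stopping time,

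$$Z'-Z=\Xi+\mathcal N(f_m)+O(f_ms_j/E).$$

Here $\Xi$ depends only on the past and $j$, satisfies $\Xi\lesssim\bar Z_m/\mu$, and the average of $|\Xi|$ over $j\in J_m$ is at most $rc_m\bar Z_m$. Then w.h.p. $\bar Z_m\lesssim f_m$ up to and including the stopping time.

*Proof.* Stop also when $\bar Z_m>\mu^{1/2}f_m$. Before then, $\Xi$ minus its average is $\mathcal M(f_m\mu^{-1/2})$. By (20),

$$\bar Z_m\le\ell^Cf_m+\sum_{t>m}rc_t\bar Z_t.$$

We have $\prod_{m<t'<t}(1+rc_{t'})\le C(\mu_t/\mu_m)^r$. The discrete Gronwall inequality now gives

$$\bar Z_m\lesssim f_m+\sum_{t>m}c_tf_t(\mu_t/\mu_m)^r\lesssim f_m.$$

This is below $\mu^{1/2}f_m$, so the additional stop does not occur. ∎

### Step 5. Improving the last two bounds in (15)

Apply (17) with $T=A_i$, for which $\|Q^{1/2}A_iQ^{1/2}\|_F\lesssim\mu^{-1/2}$. By (16), Lemma 7 applies with $r=1$ and $f=1/\mu$. It gives

$$\delta_i\lesssim1/\mu.\tag{21}$$

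Next, $[QA_kQ]\lesssim\mu^{-1/2}$. For $Z_{ik}=L_{ik}-\Theta_{ik}$, equations (11) and (18) give

$$Z'_{ik}-Z_{ik}=Z_{ij}L_{jk}+\Theta_{ij}Z_{jk}+\mathcal N(\mu^{-2}).$$

Lemma 7 with $r=2$ gives

$$L_{ik}-\Theta_{ik}\lesssim\mu^{-2}.\tag{22}$$

Both estimates hold at the stopping time too. So w.h.p. the last two conditions in (15) never cause a stop. By (9), all times $m\ge m_0$ are good w.h.p.

### Step 6. The last rows

It remains to prove the first condition in (15) for $m<m_0$. Condition on the whole order and on the rows revealed by time $m_0$, which is good. Work on the range of $Q_{m_0}$, in coordinates where $W_{m_0}=I$. Put

$$J=J_{m_0}\setminus J_m,\qquad Y=\sum_{i\in J}\xi_i\xi_i^\top.$$

Then $A_J\preceq I$. Since $a_i\le1$, we have $W_m\succeq I-A_J+Y$.

Let $P$ be the spectral projection of $A_J$ on $[1/2,1]$. For $i\in J$,

$$\operatorname{tr}A_i\le2,\qquad\operatorname{tr}PA_i\le2\sum_{k\in J}L_{ik}\le\frac{4Km_0}g\le4\ell^{1-C_1}.$$

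By (1), w.h.p. $|\xi_i|^2\le\ell^{C_3}$ and $|P\xi_i|^2\le\ell^{C_3-C_1}$, where $C_3$ depends only on $\kappa,\nu$. Truncating at these levels changes each second-moment matrix by at most $n^{-2}$.

Take $C_1=C_3+3$, and apply (8) to the truncated $\xi_i$ and $P\xi_i$. W.h.p.

$$Y\preceq hI\ \text{ with }h=\ell^{C_3+2},\qquad PYP\succeq P/4.$$

Write $x=x_1+x_2$ with $x_1=Px$. Then

$$\tfrac14|x_1|^2\le x_1^\top Yx_1\le2x^\top Yx+2h|x_2|^2,\qquad|x_2|^2\le2x^\top(I-A_J)x.$$

Hence $|x|^2\le18h\,x^\top(I-A_J+Y)x$. In the original coordinates,

$$W_m\succeq W_{m_0}/(18h)\succeq D_m/(72h).$$

Take $C_2=C_3+3$. Then w.h.p. every time is good.

### Step 7. Conclusion

Let $x_m=\operatorname{tr}TQ_m$. If $x_n=0$, then every $x_m$ vanishes. Otherwise, note that $\|Q^{1/2}TQ^{1/2}\|_F\le x_m$ and $L_{Tj}\lesssim x_m/\mu$. Then (17) and (21) give $\log(x_{m-1}/x_m)=\mathcal N(\mu^{-1/2})$. Summing by (20) proves (a).

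For (b), first put $Z_k=L_{Tk}-\Theta_{Tk}$. By (11), (18) and (22),

$$Z_k'-Z_k=Z_jL_{jk}+\mathcal N(\|T\|_m/\mu).$$

Lemma 7 gives

$$L_{Tk}-\Theta_{Tk}\lesssim\|T\|_m/\mu.\tag{23}$$

Now stop if $\operatorname{tr}D_m\Lambda_m>5E$. Before then, $[\Lambda_m]\le10E$. Put $Z_T=\operatorname{tr}T(\Lambda_m-\Gamma_m)$. By (14), $\operatorname{tr}A_j\Gamma_m\lesssim E/\mu$. So (11), (18) and (23) give

$$Z_T'-Z_T=L_{Tj}Z_{A_j}+\mathcal N\big(\mu^{-1/2}\|T\|_mE\big)+O\big(\mu^{-1/2}\|T\|_ms_j\big).\tag{24}$$

Apply Lemma 7 to the family $T=A_i$, with $r=1$. This gives $Z_{A_i}\lesssim E\mu^{-3/2}$. Insert that bound into (24) and sum by (20):

$$Z_T\lesssim\mu^{-1/2}\|T\|_mE.$$

Use this for each of the $n+1$ deterministic matrices $T=D_m$, at time $m$. Together with (14), it shows that the stop does not occur. Taking $m=0$ and the given $T$ proves (b). ∎

## 5. Proof of Theorem 1

Pad each block to $n$ rows using $\xi_i=0$, $a_i=1$ and $s_i=0$.

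For $O$, work in the space $V$, whose dimension is at most $n$ because $d(O)\le0$. Take $R=R_0=0$, $\xi_i=\sqrt{w_i}\,x_i$ and $a_i=w_i$. Proposition 5(a) shows that w.h.p. $X_O$ has rank $\dim V$. It also gives, for each given $T\succeq0$,

$$\operatorname{tr}T(X_O^\top X_O)^+=(1+O(\varepsilon))\operatorname{tr}TN.\tag{25}$$

If $U=\emptyset$, then $\hat\beta-\beta=X_O^+\epsilon-\Pi\beta$, and item 3 follows.

For $U$, condition on $X_O$ and take

$$F=V^\perp,\quad R=I,\quad R_0=\tau I,\quad\xi_i=\sqrt{v_i}\,x_i,\quad a_i=\lambda v_i,\quad e_i=\sqrt{v_i}\,\epsilon_i,\quad u_0=X_O^+\epsilon_O.$$

For a $K$-mixture, (H1) and (H2) hold for every $\tau$. In general take $\tau=1$. Then (H1) follows from (2) and (4). Since $H^{-1}\succeq M$ and $A\preceq H$,

$$\operatorname{tr}H^{-1}A\le\operatorname{tr}MA+\operatorname{tr}(H^{-1}-M)H\le n+\dim V,$$

so (H2) holds too.

We claim $\hat\Delta=\hat\beta-\beta$. For $\lambda>0$, (6) is the ridge objective up to scaling and an additive constant. For $\lambda=0$, Proposition 5(a) shows that $X_U\Pi$ has full row rank. The rows in $U$ can therefore be fitted exactly without affecting those in $O$. So every least-squares solution has error $u_0$ in $V$ and interpolates $U$. Among these, (6) selects the one of least norm.

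Here $\Delta_*=(I-MH)u_0-M\beta$. Proposition 5(b) thus gives the theorem with $(X_O^\top X_O)^+$ in place of $N$. Both $\operatorname{tr}\Sigma_0\Gamma$ and $E_\tau$ have the form $c+\operatorname{tr}TN$, with deterministic $c\ge0$ and $T\succeq0$. By (25), the replacement changes each by a factor $1+O(\varepsilon)$. Since $\operatorname{tr}\Sigma_0\Gamma\le\ell^C\theta_\tau E_\tau$, enlarging $C$ completes the proof. ∎

## 6. Proofs of the results on peaks

From now on, $\lesssim$ and $\asymp$ hide only constants depending on $b$.

For a set $J$ inside one block, let $H_J$ be $\sum_Jw_i\Sigma_i$ or $\sum_Jv_i\Pi\Sigma_i\Pi$. Let $B_J$ be $N^{1/2}H_JN^{1/2}$ or $M^{1/2}H_JM^{1/2}$, respectively. Then $0\preceq B_J\preceq I$. By (2), $\operatorname{tr}B_J$ equals $|J|-\sum_Jw_i$ in $O$, and $|J|$ in $U$.

### Proof of Theorem 2(b)

Within a source, the covariances are comparable and hence so are the weights. This gives $K\lesssim1$.

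Let $\omega_l$ be the total weight of source $l$, and $\omega(J)$ that of a union of sources. In $O$ we have $\omega_l\le n$. In $U$ we have $\omega_l\gtrsim1$, because $M\preceq I$.

Let $\vartheta$ range over the nonzero eigenvalues of $B_J$. Their number is $\operatorname{rank}H_J$. The trace identities give

$$\gamma(J)=\omega(O\setminus J)+\sum(1-\vartheta)\quad(J\subseteq O),\qquad\gamma(O\cup J)=\sum(1-\vartheta)\quad(J\subseteq U).\tag{26}$$

Let $\omega_-$ be the smallest source weight in $J$. Let $\omega_+$ be the largest source weight in the rest of the block. In $U$, count the identity matrix as an additional source of weight $1$ outside $J$.

By Assumption B, the nonzero eigenvalues of $H_J$ are $\gtrsim\omega_-$. For $J\subseteq U$, this uses the assumption on $O\cup J$. The rest of the block contributes at most $C\omega_+I$. Comparing with $H_J(H_J+C\omega_+I)^{-1}$ gives

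$$(1-\vartheta)/\vartheta\lesssim\omega_+/\omega_-.\tag{27}$$

**The weights.** Sort the sources of each block by decreasing weight, and call the initial segments *top sets*. For a proper top set of $O$, equations (26) and (27) give $\gamma(J)\lesssim n\omega_+/\omega_-$. Here $\omega_-=n$ for the empty set. For a nonempty top set of $U$, they give $\gamma(O\cup J)\lesssim n\omega_+/\omega_-$.

Let $\mathcal P_O$ and $\mathcal P_U$ be the products of the corresponding factors of $\mathcal P$. Multiplying the inequalities gives

$$n/\min_O\omega_l\lesssim\mathcal P_O,\qquad\max_U\omega_l\lesssim\mathcal P_U.\tag{28}$$

Every factor of $\mathcal P$ is $\gtrsim1$. So for $\beta=0$ and $\sigma=1$,

$$\operatorname{tr}\Gamma=E_1=\omega(U)+\operatorname{tr}(H-HMH)N\le\omega(U)+\|H\|\operatorname{tr}N\lesssim\mathcal P.$$

**The gap.** Put $\operatorname{cut}(J)=|J|-\sum_{i,j\in J}S_{ij}=|J|-\operatorname{tr}B_J^2$. Then

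$$\operatorname{cut}(O\setminus J)=\omega(O\setminus J)+\sum\vartheta(1-\vartheta)\quad(J\subsetneq O),\qquad\operatorname{cut}(J)=\sum\vartheta(1-\vartheta)\quad(J\subseteq U).$$

Compare these with (26). For a top set, (27) gives $\vartheta\gtrsim1$. For any other set, (27) and (28) give $\vartheta\gtrsim1/(\mathcal P_O\mathcal P_U)$, and that set contributes its own separate factor to $\mathcal P$. In both cases, every nonempty union of sources within a block has cut $\gtrsim n/\mathcal P$.

For a vector $x$ supported on one block, (5) gives

$$x^\top(I-S)x=\sum_i\zeta_ix_i^2+\tfrac12\sum_{i,j}S_{ij}(x_i-x_j)^2.$$

The $\zeta_i$ are comparable within a source, and the $S_{ij}$ within a pair of sources. By the triangle inequality in $L^2$, replacing $x$ on each source by its root mean square $\bar x_l$ increases this expression by at most a constant factor.

Among the sorted numbers $0,\bar x_1,\bar x_2,\dots$, some consecutive difference is at least $\max_l\bar x_l/k$. Let $J$ consist of the sources above that difference. Then

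$$x^\top(I-S)x\gtrsim\operatorname{cut}(J)\max_l\bar x_l^2\gtrsim|x|^2/\mathcal P.$$

So $g\gtrsim n/\mathcal P$. Theorem 1 with $\Sigma_0=I$, $\beta=0$ and $\sigma=1$ finishes the proof. ∎

**Example: a pole of order $k$.** Let $1\le\gamma\le h$ be integers. Give source $l$ exactly $h+\gamma$ rows, with covariance the projection onto the first $lh$ coordinates. Then $U=\emptyset$ and $\mathcal P\asymp(h/\gamma)^k$.

Put $\Omega_l=\omega_l+\dots+\omega_k$ and $T_j=\sum_{l\le j}h/\Omega_l$. For the first $j$ sources, (26) reads $(k-j)\gamma=\Omega_{j+1}(1+T_j)$. Hence

$$1+\operatorname{tr}N=1+T_k=\prod_{j=1}^k\Big(1+\frac h{j\gamma}\Big).$$

By Theorem 1, w.h.p. this equals $(1+o(1))(1+\|X^+\|_F^2)$ when $\gamma\ge h^{1-1/k}\log^Ch$.

### Proof of Theorem 2(a)

**The rank.** Put $r_*=n+d(O)$. Clearly $\operatorname{rank}X\le r_*$. We show that w.h.p.

$$\operatorname{rank}X\ge r_*-\log^Cn.\tag{29}$$

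Suppose $\operatorname{range}\Sigma_i$ has dimension at least $\log^Cn$ modulo a fixed subspace. Applying (1) to a projection shows that w.h.p. $x_i$ is not in that subspace. Use this for every union of sources $J$ and every $i\in J$, with the span of the other rows of $J$.

Now let $J$ be the union of the sources containing a row that takes part in a linear relation among the rows. All relations lie within $J$, so $\operatorname{rank}X=\operatorname{rank}X_J+n-|J|$. By the previous paragraph, $\operatorname{rank}X_J\ge\operatorname{rank}\Sigma_J-k\log^Cn$. This proves (29).

**A nearly square block.** Choose $J\ne O$ with $\gamma(J)=\gamma$. By submodularity, $\gamma(J\cap O)+\gamma(J\cup O)\le\gamma$. So there are unions of sources $J_1\subsetneq J_2$ with $\gamma(J_1),\gamma(J_2)\le\gamma$.

Let $Y$ consist of the $n'\ge n/b$ rows in $J_2\setminus J_1$, projected onto $\operatorname{range}\Sigma_{J_2}\ominus\operatorname{range}\Sigma_{J_1}$. Its number of columns $p'$ satisfies $|p'-n'|\le\gamma$.

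Write $\operatorname{df}_x(Y)=\operatorname{tr}Y^\top Y(Y^\top Y+x)^{-1}$, with $\operatorname{df}_0$ equal to the rank. For $x>0$ put $a=p'-\operatorname{df}_x(Y)$. By interlacing, deleting a row or a column changes $\operatorname{df}_x$ by at most one. Delete from $X$ the rows outside $J_2$ and the directions in $\operatorname{range}\Sigma_{J_1}$. This leaves $Y$ padded with zeros, so

$$\operatorname{df}_x(X)\le r_*+\gamma-a.\tag{30}$$

Let $y_j$ be the rows of $Y$, and $Q_j=(Y^\top Y-y_jy_j^\top+x)^{-1}$. Then $\operatorname{tr}Q_j\le(a+1)/x$ and $\mathbb E[y_j^\top Q_jy_j/\operatorname{tr}Q_j]\le b$. By the inequalities of Markov and Jensen, with probability at least $1-t$,

$$a+\gamma\ge n'-\operatorname{df}_x(Y)=\sum_j\frac1{1+y_j^\top Q_jy_j}\ge\frac{n'x}{x+b(a+1)/t}.$$

Take $h$ with $\max(1,2\gamma)\le h\le n'/6$, and $x=18bh^2/(tn')$. The last inequality then forces $a\ge2h$. By (30), $\operatorname{df}_x(X)\le r_*-3h/2$.

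The function $\mathcal V_\lambda=\operatorname{tr}X^\top X(X^\top X+\lambda)^{-2}=-\partial_\lambda\operatorname{df}_\lambda(X)$ is decreasing, with $\mathcal V_0=\|X^+\|_F^2$. So on the same event,

$$\operatorname{df}_\lambda(X)\ge r_*-\frac h2\quad\Longrightarrow\quad\mathcal V_\lambda\ge\frac hx\ge\frac{tn}{18b^2h}.\tag{31}$$

Take $\lambda=0$ and $h=2\gamma+2\log^Cn$, and use (29). If this $h$ exceeds $n'/6$, the claim is trivial. ∎

### Proof of Corollary 3

The limit of the rank follows from (29).

Let $J$ and $J'$ minimize $r-x\pi$ and $r-x'\pi$, with $x<x'$. Comparing them with $J\cap J'$ and $J\cup J'$, submodularity gives $(x'-x)\pi(J\setminus J')\le0$. So $J\subseteq J'$.

At a fixed $x$, the minimizers are closed under union and intersection. If there are several, the smallest and largest have different slopes. Hence the corners are exactly the points with several minimizers, and by nesting there are at most $k$ of them.

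The bias is bounded, and the variance is comparable to $\sigma^2\mathcal V_\lambda\le\sigma^2\mathcal V_0$. Away from corners $\gamma$ is of order $n$, so Theorem 2(b) bounds the risk.

At a corner, $\gamma=o(n)$. Fix a small $\eta>0$ and delete a fraction $\eta/4$ of each source, obtaining $X'$. This design is not at a corner, so $\|X'^+\|_F^2=O(1)$ w.h.p. Therefore

$$\operatorname{df}_\lambda(X)\ge\operatorname{df}_\lambda(X')\ge\operatorname{rank}X'-\lambda\|X'^+\|_F^2\ge r_*-\eta n/4-o(n).$$

Apply (31) with $h=\eta n$. It gives $\mathcal V_\lambda\ge t/(18b^2\eta)$ with probability at least $1-t-o(1)$. Since $t$ and $\eta$ are arbitrary, the risk diverges in probability. ∎

### Proof of Theorem 4

The hypotheses give $d(J)>d(O)$ for proper subsets and proper supersets of $O$. Submodularity extends this to all $J\ne O$. Below, $c>0$ is a sufficiently small constant depending on $b$.

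**The block $O$.** For $x\le1$ let $J=\{i:w_i\ge x\}$ and $J'=\{i:w_i\ge cx\}$. Let $h$ be the number of eigenvalues of $\Sigma_J$ that are at least $n/b$. Then $H_{J'}$ has $h$ eigenvalues at least $xn/b$, while $H_{O\setminus J'}\preceq cxbnI$. Hence

$$h(1-cb^2)\le\operatorname{tr}B_{J'}=\dim V-\operatorname{tr}B_{O\setminus J'}\le\dim V-|O\setminus J'|+cn.$$

If $h<\dim V$, the hypothesis now gives $|J'|\ge|J|+n/(2b)$. Starting from $x=1$, this can happen at most $2b$ times. So $h=\dim V$ for some $x\gtrsim1$. It follows that $\|N\|\lesssim1/n$ and $w_i\gtrsim1$.

**The block $U$.** For $x\ge1/c$ let $J=\{i:nv_i\ge x\}$ and $J'=\{i:nv_i\ge cx\}$. Put $y=2bcx$. On $V^\perp$ we have $M\succeq(H_{J'}+y)^{-1}$, so

$$|J'|\ge\operatorname{tr}H_{J'}(H_{J'}+y)^{-1}.\tag{32}$$

Start with $x=n\max_iv_i$, attained at row $i$, and suppose $x\ge1/c$. The hypothesis gives $\operatorname{tr}\Pi\Sigma_i\ge n/b^2$. By (32),

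$$n/x=\operatorname{tr}\Sigma_iM\ge(n/b^2-b|J'|)/y,$$

so $|J'|\ge n/(2b^3)$.

Whenever $|J|\ge n/(2b^3)$, the matrix $H_{J'}$ has at least $|J|+n/b$ eigenvalues $\ge x/(2b^4)$. Then (32) gives $|J'|\ge|J|+n/(2b)$. So the replacement $x\mapsto cx$ must bring $x$ below $1/c$ within $2b+2$ steps. Thus $v_i\lesssim1/n$, $\|H\|\lesssim1$, and $M\gtrsim\Pi$.

In both blocks (4) now holds with $K\lesssim1$, and the row sums (5) of $I-S$ are $\gtrsim1$. Hence $g\gtrsim n$. ∎
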